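\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\CP}{{\rm CP}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf The $Z$ polarization in $e^+e^-\to ZWW$ in closed form:\\[2mm]
separating effective masses from final state interactions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

We derive the Born energy and angular distributions of longitudinal and transverse $Z$ bosons in $e^+e^-\to ZWW$ in closed form, keeping every term that survives at high energy. The $Z_L$ rate is a ratio of two linear functions of $\ln(s/m_W^2)$. Rescaling the $W$ and $Z$ masses therefore changes it only logarithmically. The $1/m_W$ enhancement proposed earlier belongs to an unphysical amplitude. We also compute the effects of a modified Higgs exchange and of a $Z_LW_LW_L$ final state factor, and give formulas which separate these two effects from each other and from a change of the masses.

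\section{INTRODUCTION}

Substructure or a dark matter environment could give the heavy particles scale dependent masses or new final state interactions. Renard proposed to look for both in the rate of longitudinal $Z$ bosons, first in $Zt\bar t$ production \cite{ttZ} and then through
\begin{equation}
R_L=\frac{\sigma(Z_LWW)}{\sigma(Z_TWW)+\sigma(Z_LWW)}
\end{equation}
in $e^+e^-\to ZWW$ \cite{R1,R2}. His numerical study at $\sqrt s=5$ TeV found that $R_L$ rises when the masses decrease. He attributed this to a $1/m_W$ behaviour of the Goldstone amplitude $G^0W_LW_L$, and left open how to tell a mass effect from a final state interaction in general.

The process is known at Born level \cite{Born} and at one loop \cite{NLO}. Recent triboson studies treat polarized $WWW$ production \cite{WWW} and the energy growth due to effective operators \cite{EFT}. The Standard Model (SM) rates are obtained by numerical integration, and we know of no analytic expression for the polarized $Z$ spectrum.

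The ingredients for such an expression exist. They are the massless helicity amplitudes \cite{MP}, the massive electroweak splitting functions with their ``ultra-collinear'' terms \cite{CHT,CVW,DR}, and angular integrals familiar from QCD \cite{vN}. What is new here is the complete integrated spectrum and its consequences. At fixed $2p_Z/\sqrt s$ and $\theta_Z$ we obtain
\begin{equation}
R_L=\frac{{\cal A}_L\Lambda+{\cal B}_L}
{({\cal A}_L+{\cal A}_T)\Lambda+{\cal B}_L+{\cal B}_T}
+O\Big(\frac{m_W}{\sqrt s}\Big),\qquad \Lambda=\ln\frac{s}{m_W^2},
\label{main}
\end{equation}
with four explicit elementary functions for each beam helicity.

Section 2 derives (\ref{main}). Section 3 applies it to scale dependent masses and explains the $1/m_W$ term. Section 4 adds final state interactions and separates the effects. We end with a summary and the limits of the calculation.

\section{SM distributions}

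We consider $e^-(p)\,e^+(p')\to Z(k)\,W^+(k_+)\,W^-(k_-)$ at Born level, with massless leptons and stable bosons. Helicities refer to the $e^+e^-$ frame, and $\theta_Z$ is measured from the electron. We set $m_H=0$ in the Higgs propagator and restore $m_H$ in Section 3. Define
\begin{gather*}
x=\frac{2E_Z}{\sqrt s},\quad w=1-x,\quad c=\cos\theta_Z,\quad
\alpha=\frac{1-c}2,\quad \beta=\frac{1+c}2,\quad S=\alpha^2+\beta^2,\\
a=x\alpha,\quad b=x\beta,\quad A=1-a,\quad B=1-b,\quad
\kappa=c_W^2,\quad \ell=\kappa-\tfrac12 .
\end{gather*}
Error estimates hold at fixed $\kappa$, uniformly on compact subsets of $0<x<1$, $|c|<1$. For pure beam helicities and $\lambda=L,T$,
\begin{equation}
\frac{d\sigma(Z_\lambda WW)}{dx\,dc}=\frac{g^6x}{512\pi^3s}\,\Sigma_\lambda ,
\qquad \Sigma_\lambda=\frac{s}{g^6}\av{\textstyle\sum|M|^2},
\end{equation}
up to a factor $1+O(m_W^2/s)$. The sum runs over the $W$ helicities, and over both $Z$ helicities when $\lambda=T$. The brackets average over the $W$ direction in the $WW$ rest frame. For unpolarized beams, $R_L$ is computed from the $\Sigma_\lambda$ summed over the two electron helicities.

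The beam helicity enters through the following constants.
\begin{center}
\begin{tabular}{c|cccc}
electron & $\chi$ & $q_e$ & $C_1$ & $C_0$\\ \hline
left-handed & 1 & $-\ell/\sqrt\kappa$ & $1/(4\kappa)$ & $-\ell/(2\kappa)$\\
right-handed & 0 & $(1-\kappa)/\sqrt\kappa$ & $(1-\kappa)/(2\kappa)$ & $(1-\kappa)/(2\kappa)$
\end{tabular}
\end{center}
Here $gq_e$ is the $Z$ charge of the electron. The products $g^2C_1$ and $g^2C_0$ are the values of $g^2T^3_eT^3+g'^2Y_eY$ for the scalars $G^-$ and $\phi^{0*}=(H-iG^0)/\sqrt2$. Note that $C_1-C_0=\chi/2$.

\paragraph{Massless amplitudes.}
Let $t=2p\cdot k_-/s$, $u=2p'\cdot k_+/s$ and $z_\pm=2k\cdot k_\pm/s$. For massless bosons $s_{WW}=ws$ and
\begin{equation}
t'\equiv\frac{2p\cdot k_+}s=A-t,\quad u'\equiv\frac{2p'\cdot k_-}s=B-u,\quad
z_-=a+t-u=x-z_+ .
\label{kin}
\end{equation}
CP acts as $\alpha\leftrightarrow\beta$, $t\leftrightarrow u$, $z_-\leftrightarrow z_+$. A bar denotes the CP image, and $\{X+\CP\}$ means $X+\bar X$.

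By the equivalence theorem \cite{ET}, all longitudinal bosons become Goldstone bosons in this limit. The unbroken theory is even under a sign change of the doublet, so only amplitudes with zero or two longitudinal bosons survive.

With all momenta outgoing, these amplitudes contain the factor
\begin{equation}
{\cal S}_V=\sqrt2\sum_jQ_j\frac{\langle rj\rangle}{\langle rV\rangle\langle jV\rangle},
\qquad
|{\cal S}_V|^2=-2\sum_{i<j}\frac{Q_iQ_j\,s_{ij}}{s_{iV}s_{jV}},
\label{soft}
\end{equation}
where $V$ is a vector boson, $r$ is any reference spinor and $\sum Q_j=0$. Take $V=Z$, and let the negative particle of the charged pair have $Z$ charge $gq$. Then $s|{\cal S}_Z|^2=2g^2E(q)$ with
\begin{equation}
E(q)=\frac{q_e^2}{ab}+\frac{q^2w}{z_-z_+}
+q_eq\Big[\frac t{az_-}+\frac u{bz_+}-\frac{t'}{az_+}-\frac{u'}{bz_-}\Big].
\label{E}
\end{equation}

For three transverse bosons we use the ordered amplitudes of \cite{MP}. If the fermion $f$ and the vector $i$ are the only particles of negative helicity, these are
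\[
\frac{\langle fi\rangle^3\langle\bar fi\rangle}
{\langle f1\rangle\langle12\rangle\langle23\rangle\langle3\bar f\rangle\langle\bar ff\rangle}.
\]
The other nonzero amplitudes are their conjugates. Charge conservation fixes the order of the two $W$ bosons, and the three positions of the $Z$ add up to ${\cal S}_Z$. Writing ${\cal W}=s\sum|M|^2/g^6$, we get
\begin{equation}
{\cal W}_{TTT}=\frac{2\chi\,E(-\sqrt\kappa)\,N}{w\,tu},\qquad
N=ab(a^2+b^2)+tu'(t^2+u'^2)+ut'(u^2+t'^2).
\label{TTT}
\end{equation}

For two scalars $1,2$ and a vector of positive helicity, the amplitude is
\[
\frac{2\langle f1\rangle\langle f2\rangle}{\langle f\bar f\rangle\langle12\rangle}\,{\cal S}_V ,
\]
where $Q_j$ is now the emission coupling of leg $j$ times the coupling of the remaining $2\to2$ process. This follows from the recursion of \cite{BCFW} with $|V\rangle\to|V\rangle+\omega|f\rangle$ and $|f]\to|f]-\omega|V]$. With $r=f$ each diagram vanishes at large $\omega$. The poles $\langle jV\rangle=0$ give the terms of (\ref{soft}). The $f\bar f$ pole has zero residue, since it contains the amplitude for two scalars and two vectors of positive helicity.

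For $Z_TG^+G^-$ we obtain
\begin{equation}
{\cal W}_{TLL}=\frac{8C_1^2}{w}\,E(-\ell/\sqrt\kappa)\,(tt'+uu').
\label{TLL}
\end{equation}
For $G^0G^+W_T^-$, hypercharge selects the $\phi^{0*}$ component of $G^0$, which gives a factor $1/2$ in the rate. The legs $(\phi^{0*},G^+,e^-)$ have $Q_j=g^3(C_1,-C_0,C_0-C_1)/\sqrt2$. Adding the conjugate channel and setting $G=at'+bu$, we find
\begin{equation}
{\cal W}_L=\Big\{G\Big[\frac{2C_1C_0}{wz_-}+\frac{\chi C_1a}{tz_-z_+}
-\frac{\chi C_0t'}{w\,tz_+}\Big]+\CP\Big\}.
\label{WL}
\end{equation}

\paragraph{Mass terms.}
At fixed $x$ neither $W$ can be soft. The only singular denominators are $t,u,z_-,z_+$, which vanish at four distinct points of the sphere. To treat these points we use two tree level results of \cite{CVW}.
\begin{itemize}
\item[(i)] An amplitude is unchanged when \emph{every} longitudinal leg is replaced by a Goldstone leg plus a vector leg of polarization $-m\,n^\mu/(n\cdot k)$, with $n=(1,-\hat k)$. In Feynman gauge no inverse power of a mass then remains.
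\item[(ii)] Near a collinear point, the leading term ${\cal P}$ is the product of a massless $2\to2$ amplitude, one propagator and a splitting amplitude ${\cal V}$. The last is linear in the masses and in the relative transverse momentum $k_\perp$.
\end{itemize}

These results control the error. Put $s=1$, $m=m_W$ and $\rho^2=k_\perp^2+m^2$. Away from the four points, (i) shows that the masses change ${\cal W}$ by $O(m)$.

Near one of the points, absorb the smooth phase space Jacobian into $M$. Then $M$ is a smooth function of $(k_\perp,m)$ divided by $k_\perp^2+\mu^2$, with $\mu\propto m$. By (ii), the numerator starts with the linear term that defines ${\cal P}$. Hence $M-{\cal P}$ is bounded and differs from its massless value by $O(m/\rho)$. Also ${\cal P}=O(1/\rho)$, and it differs from its massless value by $O(m/(k_\perp\rho))$. Replacing $|M|^2-|{\cal P}|^2$ by its massless value thus makes an error of order
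\begin{equation}
\int d^2k_\perp\,\frac m{k_\perp\rho}=O\Big(m\ln\frac1m\Big).
\label{err}
\end{equation}
It remains to integrate $|{\cal P}|^2$ with its masses.

At $z_\pm=0$ a $W$ of energy $\sqrt s/2$ splits into $Z(k)W(k')$ with fractions $x$ and $w$. Its propagator is $xw/(k_\perp^2+d\,m_W^2)$, where $d=x^2+w/\kappa$. The helicity of the other $W$ fixes that of the parent, so different parent helicities do not interfere. The squared $e^+e^-\to WW$ amplitudes, divided by $g^4$ and summed over the two points, are
\begin{equation}
H_T=\frac{\chi S^2}{\alpha\beta},\qquad H_L=8C_1^2\alpha\beta .
\end{equation}
For a parent of polarization $\sigma$ we have $\sum|{\cal V}|^2=g^2(P_{\sigma\lambda}k_\perp^2+Q_{\sigma\lambda}m_W^2)$, with
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\sigma\lambda&P_{\sigma\lambda}&Q_{\sigma\lambda}\\ \hline
TT&4\kappa(1-xw)^2/(xw)^2&(1+2\kappa x/w)^2/\kappa\\
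LT&4\ell^2/(\kappa x^2)&2(1-2\kappa x)^2/\kappa\\
TL&1/2&(1+w)^2/x^2\\
LL&1/w^2&(1+w)^2\,[x/w-\ell/(\kappa x)]^2
\end{array}
\label{PQ}
\end{equation}

The $P_{\sigma\lambda}$ are the usual massless vector and scalar kernels. The $Q_{\sigma\lambda}$ are the ultra-collinear terms \cite{CHT,CVW,DR}. They can be checked on the pole, where $k\cdot k'=-m_Z^2/2$ and
\[
{\cal V}=2gc_W\big[(\epsilon\cdot\epsilon_Z)(k\cdot\epsilon_W)
-(\epsilon\cdot\epsilon_W)(k'\cdot\epsilon_Z)+(\epsilon_Z\cdot\epsilon_W)(k'\cdot\epsilon)\big].
\]
Here $\epsilon$ is the parent polarization. For longitudinal vectors, of the form $k/m-m\,n/(n\cdot k)$, and with $\nu=(1+w)/(2x)$,
\begin{align*}
k'\cdot\epsilon_Z&=-\nu m_Z,&
\epsilon\cdot\epsilon_W&=-\frac1{2\kappa}-\frac xw-w,\\
k\cdot\epsilon_W&=-m_W\Big(\frac1{2\kappa}+\frac xw\Big),&
\epsilon\cdot\epsilon_Z&=-\frac{\nu+\kappa x}{c_W},\\
k'\cdot\epsilon&=m_W\Big(x-\frac1{2\kappa}\Big),&
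\epsilon_Z\cdot\epsilon_W&=-\frac{\nu+\kappa x/w}{c_W}.
\end{align*}
With one longitudinal leg, the two terms quadratic in $k_\perp$ cancel. The left column then gives $Q_{TL}$, $Q_{TT}$ and $Q_{LT}$, the last with two helicity configurations. With three longitudinal legs the six products give $Q_{LL}$.

The measure near these points is $dk_\perp^2/(x^2ws)$. Since
\[
\int_0^{k_0^2}\frac{k_\perp^2\,dk_\perp^2}{(k_\perp^2+\mu^2)^2}\to\ln\frac{k_0^2}{\mu^2}-1,\qquad
\int_0^{k_0^2}\frac{\mu^2\,dk_\perp^2}{(k_\perp^2+\mu^2)^2}\to1
\]
for $\mu\ll k_0$, the masses act as a cut $k_\perp^2>d\,m_W^2$ on the massless integral and add $w\sum_\sigma H_\sigma(Q_{\sigma\lambda}/d-P_{\sigma\lambda})$.

At $t=0$ the electron emits the $W^-$ and becomes a neutrino with fraction $\xi=b/A$. The propagator is $(1-\xi)/(k_\perp^2+\xi m_W^2)$, the measure is $dk_\perp^2/(ws)$, and
\[
\sum|{\cal V}|^2=\frac{g^2}{(1-\xi)^2}\Big[\frac{1+\xi^2}{\xi}\,k_\perp^2+2\xi m_W^2\Big],
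\]
where the second term comes from $W_L^-$. The squared $\nu e^+\to W^+Z_\lambda$ amplitudes, divided by $g^4$, are
\begin{equation}
H'_L=\chi\,\frac{aA}2,\qquad H'_T=\chi\,\frac{(a^2+A^2)(1-2\kappa a)^2}{2\kappa\,aA}.
\end{equation}
The same two integrals give a cut $k_\perp^2>\xi m_W^2$ and an added term $-wH'_\lambda/(bA)$. The point $u=0$ is the CP image.

The variables $y=t,u,z_\pm$ have maxima $Y=A,B,x$ respectively. The cuts read $y>Ye^{-\Lambda_y}$, with
\begin{equation}
\Lambda_t=\Lambda+\ln\frac{Aw}b,\qquad \Lambda_u=\bar\Lambda_t,\qquad
\Lambda_z=\Lambda+\ln\frac{x^2w}d ,
\label{logs}
\end{equation}
and the added terms sum to
\begin{equation}
f_\lambda=w\sum_{\sigma=T,L}H_\sigma\Big(\frac{Q_{\sigma\lambda}}d-P_{\sigma\lambda}\Big)
-\Big\{\frac{wH'_\lambda}{bA}+\CP\Big\}.
\label{f}
\end{equation}

\paragraph{Angular integrals.}
The averages below include these cuts. For two of the variables, $y$ and $y'$, let $\eta$ be the value of $y'/Y'$ at $y=0$. It is symmetric in the pair, and (\ref{kin}) gives
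\[
\eta(t,u)=\frac{ab}{AB},\qquad \eta(t,z_-)=\frac{\alpha w}A,\qquad \eta(t,z_+)=\frac\beta A .
\]
Let $D_0,D_1,D_2$ be the values of $D=\Lambda_y+\Lambda_{y'}+2\ln\eta$ for these three pairs. The pairs $(u,z_+)$ and $(u,z_-)$ have $\bar D_1$ and $\bar D_2$.

The variable $v=y/Y$ is uniform on $[0,1]$, and in terms of the azimuth $\varphi$,
\[
y'/Y'=\eta(1-v)+(1-\eta)v-2\sqrt{\eta(1-\eta)v(1-v)}\cos\varphi .
\]
We then have
\begin{align}
\av{\frac1y}&=\frac{\Lambda_y}Y,&
\av{\frac{y'}y}&=\frac{Y'}Y\big[\eta(\Lambda_y-2)+1\big],\nonumber\\
\av{\frac1{yy'}}&=\frac{D}{YY'\eta},&
\av{\frac{y'^2}y}&=\frac{Y'^2}Y\big[\eta^2(\Lambda_y-3)+\eta+\tfrac12\big].
\label{tab}
\end{align}
Three of these are polynomial integrals. For $1/(yy')$, map the two singular points conformally to $0$ and $\infty$. With $v'=y'/Y'$, the measure $\eta\,d\Omega/(4\pi vv')$ becomes $d\ln(v/v')\,d\varphi/2\pi$, and $\ln(v/v')$ covers an interval of length $D$.

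For (\ref{WL}) we write
\[
G=a(A+b)+xc\,t-bz_-=aA-b^2+xc\,t+bz_+
\]
and use $z_-+z_+=x$ to split $1/(z_-z_+)$. Then (\ref{tab}) gives
\begin{align}
I_1&=\av{\frac G{z_-}}=2\alpha\beta\Lambda_z+c(A-2\alpha w)-b,\nonumber\\
I_2&=\av{\frac G{tz_-z_+}}=\frac1x\Big[\frac{A+b}wD_1+\frac{aA-b^2}bD_2+2c\Lambda_z\Big],\label{I}\\
I_3&=\av{\frac{Gt'}{tz_+}}=\frac{A(aA-b^2)}bD_2+b(\Lambda_t-1)+(cA-wS)\Lambda_z-c(A-2\beta).\nonumber
\end{align}

In (\ref{TLL}) the $q_eq$ term is odd under $k_+\leftrightarrow k_-$ and averages to zero. The rest gives
\begin{equation}
I_4=\av{{\cal W}_{TLL}}=8C_1^2\Big[\frac{q_e^2(A^2+B^2)}{6abw}
+\frac{\ell^2}{\kappa x^2}\big(A^2+B^2+4\alpha\beta w(\Lambda_z-3)\big)\Big].
\end{equation}

For (\ref{TTT}), the identity $z_-+u-t=a$ and its CP image give
\begin{gather}
\frac{E(-\sqrt\kappa)}{tu}=\frac{\gamma_0}{tu}
+\Big\{\frac{\gamma_1}{tz_-}+\frac{\gamma_2}{uz_-}+\CP\Big\},\\
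\gamma_0=\frac{1-2\kappa x}{4\kappa ab},\qquad
\gamma_1=\frac{w(1-2\kappa\alpha)}{2ab},\qquad
\gamma_2=\frac{\ell-\kappa\beta w}{ab}.\nonumber
\end{gather}
We therefore need the averages $J_0,J_1,J_2$ of $N/(tu)$, $N/(tz_-)$ and $N/(uz_-)$. From (\ref{tab}) and $\av{t'^3/t}=A^2(\Lambda_t-\frac{11}6)$,
\begin{equation}
J_0=(a^2+b^2)D_0+\Big\{A^2\Big(\Lambda_t-\frac53\Big)
+\frac{a^2b^2}{A^2}(\Lambda_t-3)+\frac{abB}A+\CP\Big\}.
\end{equation}

For the other two, put $z_-=xv$ and $\zeta=2\sqrt{\alpha\beta wv(1-v)}\cos\varphi$, so that
\begin{align*}
t&=\alpha w(1-v)+\beta v-\zeta,& u'&=\beta w(1-v)+\alpha v+\zeta,\\
u&=\alpha(1-v)+\beta wv-\zeta,& t'&=\beta(1-v)+\alpha wv+\zeta .
\end{align*}
Integrating over $\varphi$ and $v$ gives $\av{u'(t^2+u'^2)/z_-}=h(w,1)$ and $\av{t'(u^2+t'^2)/z_-}=h(1,w)$, where
\begin{align}
x\,h(r_1,r_2)={}&\beta S\Big(\Lambda_z-\frac{11}6\Big)r_1^3
+\frac\alpha3(\alpha^2-4\alpha\beta+13\beta^2)\,r_1^2r_2\nonumber\\
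&+\frac\beta6(\beta^2-4\alpha\beta+13\alpha^2)\,r_1r_2^2+\frac{\alpha S}3\,r_2^3 .
\end{align}
Replacing the prefactor $u'$ by $t$, or $t'$ by $u$, turns $h$ into $\bar h$.

Two averages remain, $\Phi_+=\av{u(u^2+t'^2)/(tz_-)}$ and $\Phi_-=\av{t(t^2+u'^2)/(uz_-)}$. Take $(y,Y)=(t,A)$ for the upper sign and $(y,Y)=(u,B)$ for the lower sign. With $\delta=\pm(a-z_-)$, the numerator is
\[
\delta(\delta^2+Y^2)+y(3\delta^2-2\delta Y+Y^2)+y^2(4\delta-2Y)+2y^3 .
\]
Expanding in $z_-$ expresses $\Phi_\pm$ through the entries of (\ref{tab}):
\begin{align}
\Phi_\pm={}&\pm\Big[a(a^2+Y^2)\av{\frac1{yz_-}}-(3a^2+Y^2)\av{\frac1y}
+3a\av{\frac{z_-}y}-\av{\frac{z_-^2}y}\Big]\nonumber\\
&+(3a^2\mp2aY+Y^2)\av{\frac1{z_-}}+(\pm4a-2Y)\av{\frac y{z_-}}
+2\av{\frac{y^2}{z_-}}-6a+\frac{3x}2 .
\end{align}
Collecting the three terms of $N$, we get
\begin{align}
J_1&=\frac{b(a^2+b^2)}wD_1+h(w,1)-\bar h(1,w)+A\Phi_+,\nonumber\\
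J_2&=b(a^2+b^2)\bar D_2+h(1,w)-\bar h(w,1)+B\Phi_- .
\end{align}

\paragraph{Result.}
By (\ref{err}), up to terms $O(\Lambda m_W/\sqrt s)$,
\begin{equation}
\boxed{\begin{aligned}
\Sigma_L&=\Big\{\frac{2C_1C_0}wI_1+\chi C_1aI_2-\frac{\chi C_0}wI_3+\CP\Big\}+f_L,\\
\Sigma_T&=\frac{2\chi}w\Big[\gamma_0J_0+\{\gamma_1J_1+\gamma_2J_2+\CP\}\Big]+I_4+f_T .
\end{aligned}}
\label{res}
\end{equation}
The mass scale appears only in (\ref{logs}). Hence $\Sigma_\lambda={\cal A}_\lambda\Lambda+{\cal B}_\lambda$, where ${\cal B}_\lambda$ is (\ref{res}) at $\Lambda=0$. This establishes (\ref{main}). The collinear kernels give the slope directly:
\begin{equation}
{\cal A}_\lambda=w\sum_\sigma H_\sigma P_{\sigma\lambda}
+\Big\{\frac{(A^2+b^2)H'_\lambda}{bAw}+\CP\Big\}>0 .
\label{slope}
\end{equation}

\section{Response to scale dependent $W,Z$ masses}

The test form used in \cite{R1,R2} is
\begin{equation}
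m_W(s)=m_W\,\frac{m_{th}^2+m_0^2}{s+m_0^2},
\label{run}
\end{equation}
with $c_W$ fixed. We insert the same value in the couplings, propagators, polarization vectors and mass shell conditions. This preserves gauge invariance, since at each $s$ it is the SM with a rescaled vacuum expectation value. For any function $m_W(s)\ll\sqrt s$, the only change in (\ref{res}) is then the value of $\Lambda$.

By (\ref{main}), as the masses decrease $R_L$ moves monotonically from its SM value towards
\begin{equation}
R_\infty=\frac{{\cal A}_L}{{\cal A}_L+{\cal A}_T}<1 .
\end{equation}
For right-handed electrons $R_\infty=\kappa x^2/(\kappa x^2+4\ell^2w^2)$ at every angle. Wherever ${\cal A}_L{\cal B}_T\ne{\cal A}_T{\cal B}_L$, the rate determines the effective mass:
\begin{equation}
\ln\frac s{m_W^2(s)}=\frac{(1-R_L){\cal B}_L-R_L{\cal B}_T}{R_L{\cal A}_T-(1-R_L){\cal A}_L}.
\end{equation}

The table evaluates (\ref{res}), summed over the beam helicities, for $\sqrt s=5$ TeV, $m_W=80.4$ GeV, $\kappa=7/9$ and $m_{th}=2m_W+m_Z$. The SM has $\Lambda=8.26$. The choices $m_0=4$ and $2$ TeV give $\Lambda=10.13$ and $12.19$. At all four points the slopes obtained from (\ref{res}) agree with (\ref{slope}).
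\begin{center}
\begin{tabular}{cc|rrrr|rrrr}
&&&&&&\multicolumn{4}{c}{$R_L$ in \%}\\
$\theta_Z$&$x$&${\cal A}_L$&${\cal B}_L$&${\cal A}_T$&${\cal B}_T$&SM&$m_0=4$&$m_0=2$&$R_\infty$\\ \hline
$\pi/2$&0.2&1.73&58.7&165.7&$-324.2$&6.5&5.3&4.5&1.0\\
$\pi/2$&0.5&1.99&1.0&24.9&$-59.9$&10.7&9.9&9.4&7.4\\
$\pi/2$&0.8&3.94&$-12.0$&21.5&$-69.3$&15.9&15.8&15.7&15.5\\
$\pi/3$&0.5&2.41&5.5&48.4&$-159.8$&9.6&8.3&7.5&4.7
\end{tabular}
\end{center}
Dividing the masses by seven ($m_0=2$ TeV) lowers $R_L$ by at most about two percentage points in these examples. The sign is opposite to that reported in \cite{R1,R2}.

\paragraph{The $1/m_W$ term.}
In \cite{R1} the $Z_L$ is replaced by $G^0$ while the $W$ bosons keep their physical polarization vectors. The relevant vertices are
\begin{align*}
{\cal L}={}&\tfrac12(g'B^\mu-gW^{3\mu})(G^0\partial_\mu H-H\partial_\mu G^0)+gm_WHW^+_\mu W^{-\mu}\\
&+\big[g'm_WB^\mu W^+_\mu G^-+\tfrac g2W^{+\mu}(G^0\partial_\mu G^--G^-\partial_\mu G^0)+{\rm h.c.}\big].
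\end{align*}
Let $B^\mu$ and $W^{3\mu}$ be the fields produced by the conserved lepton current $j^\mu$. In Feynman gauge, with $\epsilon_\pm\simeq k_\pm/m_W$, the $H$ exchange and the two $G^\pm$ exchanges give
\[
M(G^0W_LW_L)\simeq\frac{ig}{2m_W}\big[(g'B^\mu-gW^{3\mu})k_\mu+g'B^\mu(k_++k_-)_\mu\big]
=-\frac{ig^2}{2m_W}W^{3\mu}k_\mu .
\]
Up to a phase $W^{3\mu}=\chi g\,j^\mu/(2s)$, and $|j\cdot k|^2=ab\,s^2$. This amplitude would therefore contribute
\begin{equation}
\Sigma^G=\chi\,\frac{ab\,s}{16\,m_W^2}.
\end{equation}

The $1/m_W$ behaviour noted in \cite{R1} is thus a true property of this mixed amplitude. By statement (i), it is absent from the physical one. The equivalence fails because the neglected piece $-m_Zn^\mu/(n\cdot k)$ of the $Z$ polarization multiplies two $W$ polarizations of order $\sqrt s/m_W$ each.

In the second row of the table, the three masses give $\Sigma^G\simeq15,\ 98,\ 770$, whereas $\Sigma_L\simeq17.5,\ 21.2,\ 25.3$. The two quantities happen to be close for the SM mass at 5 TeV, although their mass dependences differ by a power.

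\paragraph{Modified Higgs exchange.}
A power enhancement does arise when the Higgs exchange is changed relative to the other diagrams. With physical polarizations the Higgs boson occurs only in $Z^*\to ZH^*$, $H^*\to WW$. Replace its propagator $1/s_{WW}$ by $F(s_{WW})/s_{WW}$. This describes a Higgs mass, scale dependent $HZZ$ and $HWW$ couplings, or mixing with dark singlet scalars. Up to a phase, the exact change of the amplitude is
\[
\delta M=\frac{2g^3C_0\,m_Zm_W\,(j\cdot\epsilon_Z)(\epsilon_+\cdot\epsilon_-)}{(s-m_Z^2)\,s_{WW}}\,(F-1).
\]
In units $s=1$, this is $O(|F-1|/m)$ for $Z_LW_LW_L$ and $O(|F-1|)$ for the other helicities. The SM $Z_LW_LW_L$ amplitude is $O(m/\rho^2)$ near the collinear points and $O(m)$ elsewhere, so its modulus averages to $O(m\Lambda)$. The moduli of the other amplitudes average to $O(1)$. Hence
\begin{equation}
\delta\Sigma_L=C_0^2\,ab\,\frac s{m_W^2}\,|F-1|^2,\qquad \delta\Sigma_T=0,
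\label{higgs}
\end{equation}
both up to $O(\Lambda|F-1|+|F-1|^2)$.

For the SM Higgs boson $F-1=m_H^2/(ws-m_H^2)$. If $m_H$ is rescaled along with $m_W$, the term (\ref{higgs}) lies within the error of (\ref{res}). If $m_H$ stays at 125 GeV, it must be added, and it eventually dominates as $m_W\to0$. For the three masses and four points of the table it is below $0.02$.

\section{Final state interactions and their separation}

As in \cite{R1}, we multiply the $Z_LW_LW_L$ amplitude by a factor $K(s_{ZW^-},s_{ZW^+},s_{WW})$. We allow any $K$ which, together with its derivatives $s_i\,\partial K/\partial s_i$, is bounded by a power of $\Lambda$. This includes the logarithmic test factor of \cite{R1}. The previous error estimates then hold with extra powers of $\Lambda$.

The massless $Z_LW_LW_L$ amplitude vanishes. Only three contributions are therefore reweighted: the $Q_{LL}$ term, the emission of a $W_L$ along a beam, and (\ref{higgs}). The spectrum $\Sigma_T$ is unchanged, and the total excess over (\ref{res}) is
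\begin{equation}
\Delta\Sigma_L=\frac{wH_LQ_{LL}}d(K_1-1)
+\chi\Big\{\frac{aA}w\big(|K_t|^2-1\big)+\CP\Big\}
+C_0^2\,ab\,\frac s{m_W^2}|F-1|^2K_2 .
\label{fsi}
\end{equation}
Here $K_t=K(aws/A,\,bs/A,\,ws)$ is the value at $t=0$. With $\tau=k_\perp^2/(d\,m_W^2)$ and $s_\tau=m_W^2[1+d(1+\tau)/(xw)]$, the other two weights are
\begin{align*}
K_1&=\frac12\int_0^\infty\frac{d\tau}{(1+\tau)^2}
\big(|K(s_\tau,xs,ws)|^2+|K(xs,s_\tau,ws)|^2\big),\\
K_2&=\int_0^1dv\,|K(xvs,\,x(1-v)s,\,ws)|^2 .
\end{align*}
Neither depends on $\theta_Z$ or on the beam helicity.

In the second row of the table, the coefficients of $K_1-1$ and $|K_t|^2-1$ are $0.025$ and $0.75$. The $Z_LW_LW_L$ state thus makes up about $4\%$ of the SM $Z_L$ cross section there, and almost all of it has a $W$ along a beam.

To separate the effects, require both $W$ bosons to lie at an angle greater than $\theta_c$ from the beams, with $m_W/\sqrt s\ll\theta_c\ll1$. Near $t=0$ this means $t>w\theta_c^2/(4A)$. Formula (\ref{res}) then holds with $\Lambda_t=\ln[4A^2/(w\theta_c^2)]$, $\Lambda_u=\bar\Lambda_t$, and without the $H'$ terms in (\ref{f}) and (\ref{slope}). The $K_t$ terms drop out of (\ref{fsi}). The additional errors are of order $\theta_c$ and $m_W^2/(s\theta_c^2)$, up to logarithms.

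The transverse spectrum still has a positive slope in $\Lambda$, and to our accuracy it depends on neither $F$ nor $K$. It therefore fixes the effective mass, and with it the baseline (\ref{res}) for $\Sigma_L$.

Next define the normalized excess $X=\Delta\Sigma_L/(\alpha\beta C_1^2)$ for each beam helicity. By (\ref{fsi}),
\[
X=X_K+\frac{C_0^2}{C_1^2}X_F,\qquad
X_K=\frac{8wQ_{LL}}d(K_1-1),\qquad X_F=\frac{x^2s}{m_W^2}|F-1|^2K_2 .
\]
The ratio $C_0^2/C_1^2$ equals $1$ for right-handed electrons and $\cos^22\theta_W$ for left-handed ones. Solving the two equations gives
\begin{equation}
X_F=\frac{X_{\rm right}-X_{\rm left}}{\sin^22\theta_W},\qquad
X_K=\frac{X_{\rm left}-\cos^22\theta_W\,X_{\rm right}}{\sin^22\theta_W}.
\label{sep}
\end{equation}

At each $p_Z$ the polarized spectra thus determine $m_W(s)$, $K_1$ and $|F-1|^2K_2$ separately, without a model for the functions $m_W(s)$, $K$ or $F$. The one exception is $K_1$ at the zero of $Q_{LL}$, $x\simeq0.45$. Both $X_{\rm left}$ and $X_{\rm right}$ must also be independent of $\theta_Z$, which tests this whole class of modifications.

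\section{Conclusions and outlook}

We have obtained the complete leading power $Z_L$ and $Z_T$ spectra in $e^+e^-\to ZWW$, eq.~(\ref{res}). A gauge invariant rescaling of the masses enters them through a single logarithm. Among the modifications considered, a power enhancement arises only from the Higgs exchange, eq.~(\ref{higgs}). With the SM Higgs exchange, a $Z_LW_LW_L$ final state factor acts only in collinear configurations. The transverse spectrum together with (\ref{sep}) solves the separation problem raised in \cite{R1} for these modifications.

Like those of \cite{R1,R2}, our results are at Born level. They do not cover the ends of the $p_Z$ spectrum or a $Z$ close to the beam. We have bounded the order of the power corrections but not their coefficients, and we expect them to matter most in the $x=0.2$ row of the table. A comparison with data would also need the electroweak corrections, which are large at several TeV. A dynamical model of running masses may contain form factors beyond $F$ and $K$.

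The formulas apply unchanged to $\mu^+\mu^-$ annihilation when the muon mass is neglected. The same angular integrals, with other couplings and splitting terms, should also give the spectra in $q\bar q\to ZWW$ and $e^+e^-\to HWW$.

\end{document}
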